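\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ratthm}{Rationality Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\cl{\textnormal{cl}}
\def\scl{\textnormal{scl}}
\def\area{\textnormal{area}}

\begin{document}

\title[Rationality of scl by extending partial isometries]
{Rationality of stable commutator length in free groups by extending partial isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Calegari's theorem that stable commutator length in a free
group is piecewise rational linear, computable, and realized by extremal surfaces.
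Earlier proofs put an arbitrary map of a surface into a normal form. We replace that
step by an elementary extension lemma for antisymmetric functions of two variables,
which turns each solution of a finite system of linear inequalities into a quasimorphism.

The same argument constructs an extremal quasimorphism for every rational chain
of positive norm.
\end{abstract}

\maketitle

\section{Introduction}

Stable commutator length, or $\scl$, measures how many commutators are needed to write
high powers of a group element. Its definition involves infinitely many
minimization problems and a limit. Calegari \cite{Calegari_rational} proved that in a
free group it is nevertheless the value of one finite linear program. This paper gives
a simpler proof of his theorem, in three steps:

\begin{enumerate}
\item A feasible point of a certain linear program gives a surface, and so an upper
bound for $\scl$.
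\item A feasible point of the dual program gives an action of the free group, and so a
lower bound for $\scl$.
\item By linear programming duality, the best two bounds coincide.
\end{enumerate}

The second step is the new one. We explain what it replaces and where its ingredients
come from.

\medskip

The difficulty in the theorem is to show that \emph{no} surface does better than the
linear program. Every earlier proof we know takes an arbitrary surface and modifies it until it is
made of finitely many kinds of pieces. In \cite{Calegari_rational} one passes to covers
to make all boundary degrees positive, applies transversality, compresses, boundary
compresses, and arrives at a branched surface. Brady, Clay and Forester \cite{BCF}, who
treat single elements, dispense with the branched surface but keep a version of each of
the other four operations. Walker \cite[\S~3]{Walker}, refining
\cite[\S~4.1]{Calegari_scl}, obtains the normal form from Culler's theorem \cite{Culler}
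and then cuts it into triangles and rectangles. Chen's proof for free products
\cite{Chen} also starts from a normal form. Chen and Heuer \cite{Chen_Heuer} use dual
linear programs to bound $\scl$ from below, again by applying them to surfaces in normal form.

Here there is no normal form, and no use of transversality, surgery, Culler's theorem
or positive boundary degrees. A dual solution makes the generators act as \emph{partial}
isometries of a simple kind of space. These extend to isometries by a midpoint rule
(Lemmas~\ref{amalgam_lemma} and~\ref{extension_lemma}). Since the group is free, the
extensions define an action, and the lower bound is read off from it. Coefficients of
both signs are handled at once, so a single polyhedron describes the norm on a whole
subspace.

\medskip

Our linear program is a variant of Walker's, and the first step is essentially his gluing
argument. The two estimates in \S~\ref{background_section} are standard
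\cite{Bavard, Calegari_scl}, and we include their proofs. Extending partial isometries by
repeated amalgamation is the method familiar from Urysohn's universal metric space
\cite{Urysohn}, and the midpoint rule averages two extensions of McShane's type
\cite{McShane}. Completing the partial permutations given by a labeled graph to an
action of a free group is the idea of Stallings' proof of M.~Hall's theorem
\cite{Stallings}. For a related description of quasimorphisms as translation numbers,
see \cite{BenSimon_Hartnick}.

\medskip

Definitions and the two standard estimates occupy \S~\ref{background_section}.
In \S~\ref{free_section} we prove:

\begin{ratthm}[Calegari]
The following hold in every free group $F$.
\begin{enumerate}
\item The value of $\scl$ on each element of $[F,F]$ is rational.
\item Each rational chain in $B_1^H(F)$, and in particular each element of $[F,F]$,
rationally bounds an extremal surface.
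\item On each finite dimensional rational subspace of $B_1^H(F)$, $\scl$ is the maximum
of finitely many rational linear functions.
\item These functions can be computed from rational chains spanning the subspace.
\end{enumerate}
\end{ratthm}

In \S~\ref{computing_section} we work through an example and point out the extremal
quasimorphisms. The proof assumes only the basic theory of linear programming and the
facts in \S~\ref{scl_subsection}, which are needed to state the theorem.

\section{Background}\label{background_section}

Throughout, $F$ is a free group with a fixed basis, and $X$ is the corresponding wedge
of circles. The two lemmas of this section do not depend on freeness.

\subsection{Stable commutator length}\label{scl_subsection}

A \emph{chain} is a finite formal sum $C=\sum_{i=1}^m c_ig_i$ with $c_i\in\R$ and
$g_i\in F$. The chains which vanish in $H_1(F;\R)$ form a vector space $B_1$. Its
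quotient by the span of all $g^n-ng$ and $g-hgh^{-1}$ is denoted $B_1^H$.

\begin{definition}
Write $\cl(g_1+\cdots+g_m)$ for the least $k$ such that some product
$\prod_i h_ig_ih_i^{-1}$ is a product of $k$ commutators. For an integral chain
$C=\sum c_ig_i$ in $B_1$, put
$$\scl(C)=\lim_{n\to\infty}\frac{\cl(g_1^{c_1n}+\cdots+g_m^{c_mn})}{n}.$$
\end{definition}

As in any group, the limit exists, and $\scl$ extends by homogeneity and continuity to a
pseudo-norm on $B_1$ which descends to $B_1^H$ \cite[\S~2.6]{Calegari_scl}.

\subsection{Extremal surfaces}

Surfaces are compact and oriented, and may be disconnected. We write $\chi^-(S)$ for the
sum of $\min(0,\chi)$ over the components of $S$.

\begin{definition}
Let $C=\sum c_ig_i\in B_1$ be rational. Let $\Gamma$ be a disjoint union of oriented
circles $\Gamma_i$, mapped to $X$ so that $\Gamma_i$ represents the conjugacy class of
$g_i$. A map $S\to X$ is \emph{admissible of degree $n\ge1$} if its restriction to
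$\partial S$ factors through a map to $\Gamma$ which takes $[\partial S]$ to
$n\sum c_i[\Gamma_i]$. One also says that $C$ \emph{rationally bounds} $S$. The surface
is \emph{extremal} if moreover no component is closed or a disk, and
$\scl(C)=-\chi^-(S)/2n$.
\end{definition}

\begin{lemma}\label{upper_lemma}
If $S$ is admissible of degree $n$ for $C$, then $\scl(C)\le-\chi^-(S)/2n$.
\end{lemma}
\begin{proof}
The elements $u_1,\dots,u_p$ represented by the boundary circles sum to $nC$ in $B_1^H$,
so we must show that $\scl(\sum u_j)\le-\chi^-(S)/2$. By subadditivity we may take $S$
connected. If $S$ is closed or a disk, the left side is zero.

Suppose $p\ge2$. For a prime $N>p$, choose a homomorphism $\pi_1(S)\to\Z/N\Z$ sending
the boundary loops to $1,\dots,1,1-p$. The associated cover is connected and has $p$
boundary circles, which represent the $u_j^N$. Its genus is
$(2-p-N\chi(S))/2$, so $\cl(\sum u_j^N)\le -N\chi(S)/2$. Now let $N\to\infty$.

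If $p=1$ and $S$ has positive genus, any connected double cover has two boundary
circles, both representing $u_1$. Apply the previous case to this cover.
\end{proof}

\subsection{Quasimorphisms}

\begin{definition}
A \emph{rough line} is a set $Z$ with a function $d:Z\times Z\to\R$ such that, for all
$x,y,z\in Z$,
\begin{equation}\label{triangle_eq}
d(x,y)=-d(y,x)\qquad\text{and}\qquad |d(x,y)+d(y,z)+d(z,x)|\le1.
\end{equation}
A \emph{partial isometry} is a bijection between nonempty subsets of $Z$ which preserves
$d$. It is an \emph{isometry} if both subsets are all of $Z$.
\end{definition}

One should think of $d(x,y)$ as the signed distance $y-x$, measured with some error.
Cutting along a diagonal shows that the sum of $d$ around any quadrilateral has absolute
value at most $2$. Isometries will act on the right.

\begin{lemma}\label{lower_lemma}
Let $F$ act by isometries on a rough line $Z$, and let $C=\sum_{i=1}^m c_ig_i\in B_1$ be
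rational. Suppose there are $z_i\in Z$ and $\tau_i\in\R$ with $d(z_i,z_ig_i^n)=n\tau_i$
for all $n\in\Z$. Then $\sum c_i\tau_i\le4\,\scl(C)$.
\end{lemma}
\begin{proof}
We may take $C$ integral. Fix $o\in Z$ and put $\phi(g)=d(o,og)$. Then
$\phi(g^{-1})=-\phi(g)$, and the triangle $o,oh,ogh$ gives
$$|\phi(g)+\phi(h)-\phi(gh)|\le1.$$
(That is, $\phi$ is a \emph{quasimorphism} of \emph{defect} at most $1$.)
Hence $\phi\le4k$ on a product of $k$ commutators.

The quadrilateral $o,og,zg,z$ gives $|\phi(g)-d(z,zg)|\le2$ for all $g$ and $z$. Taking
$z=z_ih^{-1}$ shows that $\phi(hg_i^nh^{-1})$ is within $2$ of $n\tau_i$, for all $h$
and $n$. Therefore
$$n\sum c_i\tau_i-3m\le4\,\cl(g_1^{c_1n}+\cdots+g_m^{c_mn}).$$
Divide by $n$ and let $n\to\infty$.
\end{proof}

\section{Free groups}\label{free_section}

\subsection{Partial isometries}

\begin{lemma}\label{amalgam_lemma}
Let $Z_1,Z_2$ be rough lines whose functions $d$ agree on $E=Z_1\cap Z_2\neq\emptyset$.
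Then $d$ extends so as to make $Z_1\cup Z_2$ a rough line.
\end{lemma}
\begin{proof}
For $x\in Z_1-E$ and $y\in Z_2-E$, define a function on $E$ by
$$u_{xy}(e)=d(x,e)+d(e,y).$$
The difference $u_{xy}(e)-u_{xy}(e')$ is the sum of $d$ around the triangle $x,e,e'$ in
$Z_1$ and the triangle $e',e,y$ in $Z_2$. So the values of $u_{xy}$ lie in an interval
of length $2$. Put
$$d(x,y)=-d(y,x)=\tfrac12(\sup u_{xy}+\inf u_{xy}).$$
This rule is unchanged if $Z_1$ and $Z_2$ are interchanged. It is therefore enough to
check \eqref{triangle_eq} for a triangle $x,z,y$ with $x,y$ as above and $z\in Z_1$.

If $z\in E$, then $d(x,z)+d(z,y)$ is a value of $u_{xy}$, so it is within $1$ of the
midpoint $d(x,y)$. If $z\notin E$, the triangles $x,z,e$ show that the functions
$d(x,z)+u_{zy}$ and $u_{xy}$ differ by at most $1$ everywhere. The same is then true of their
suprema and of their infima, so again $d(x,z)+d(z,y)$ is within $1$ of $d(x,y)$.
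\end{proof}

\begin{lemma}\label{extension_lemma}
Any partial isometries $a_1,\dots,a_r$ of a rough line $Z$ extend to isometries of some
rough line containing $Z$.
\end{lemma}
\begin{proof}
Let $a$ be a partial isometry. Take a copy $Z'=\{z':z\in Z\}$ of $Z$, and identify $z'$
with $za$ whenever $za$ is defined. By Lemma~\ref{amalgam_lemma}, $Z\cup Z'$ is a rough
line. The partial isometry $z\mapsto z'$ extends $a$ and is defined on all of $Z$.

Apply this step to $a_1,a_1^{-1},\dots,a_r,a_r^{-1}$ in turn, each time in the rough line
built so far, and repeat the cycle indefinitely. On the union of these rough lines each
$a_j$ is everywhere defined and onto.
\end{proof}

\subsection{Triangles and rectangles}

Fix nonempty cyclically reduced words $w_1,\dots,w_m$. Let $\Gamma$ be a disjoint union
of oriented circles $\Gamma_i$, divided into directed edges labeled by generators, so
that $\Gamma_i$ spells $w_i$ when read from a vertex $x_i$. (An edge labeled $a$ is
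read as $a^{-1}$ when crossed backwards.) Let $V$ be the vertex set. Because the words are
cyclically reduced,
\begin{equation}\label{reduced_eq}
\text{distinct edges with the same label have distinct tails and distinct heads.}
\end{equation}
Enlarge $\Gamma$ to a finite $2$-complex $Y$ by adding:
\begin{enumerate}
\item for any two distinct vertices $x,y$, a new edge $[x,y]=-[y,x]$, called a
\emph{chord};
\item for any three distinct vertices, a \emph{triangle} with boundary
$[x,y]+[y,z]+[z,x]$;
\item for any two distinct edges $e:x\to y$ and $e':x'\to y'$ of $\Gamma$ with the same
label, a \emph{rectangle} with boundary $e+[y,y']-e'-[x,x']$.
\end{enumerate}
We set $[x,x]=0$. The labeling $\Gamma\to X$ extends to a map $Y\to X$, which sends
chords and triangles to the vertex of $X$ and projects each rectangle onto an edge.

A \emph{piece} is a $2$-cell of $Y$ with either of its orientations. Give triangles area
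$1$ and rectangles area $0$. In the space of real cellular $1$-cochains on $Y$, consider
the polyhedron
$$P=\{\theta:\ \theta(\partial\sigma)\le\area(\sigma)\text{ for every piece }\sigma\}.$$
As both orientations occur, the conditions say that $|\theta(\partial\sigma)|\le1$ for
triangles and $\theta(\partial\sigma)=0$ for rectangles. Note that $0\in P$.

In the next two lemmas $C=\sum c_iw_i$ is a rational chain in $B_1$, and
$c=\sum c_i\Gamma_i$ is the corresponding $1$-cycle in $Y$.

\begin{lemma}\label{cochain_lemma}
Every $\theta\in P$ satisfies $\theta(c)\le4\,\scl(C)$.
\end{lemma}
\begin{proof}
By the triangle conditions, $V\times\R$ is a rough line with
$$d\bigl((x,s),(x',s')\bigr)=s'-s-\theta[x,x'].$$
For each edge $e:x\to y$ of $\Gamma$, with label $a$ say, put
$$(x,s)\,a=(y,\,s+\theta(e)).$$
By \eqref{reduced_eq} this makes $a$ a well-defined injective partial map. It preserves $d$, because
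for edges $e:x\to y$ and $e':x'\to y'$ labeled $a$ we have
$$\theta(e')-\theta(e)-\theta[y,y']=-\theta[x,x'].$$
This is the rectangle condition if $e\ne e'$, and is trivial otherwise.

Extend these partial isometries to isometries by Lemma~\ref{extension_lemma}, and let
the generators which label no edge act trivially. Since $F$ is free, we obtain an action
of $F$. Following the circle $\Gamma_i$ gives
$(x_i,0)\,w_i^n=(x_i,n\theta(\Gamma_i))$ for all $n\in\Z$. So Lemma~\ref{lower_lemma}
applies with $z_i=(x_i,0)$ and $\tau_i=\theta(\Gamma_i)$.
\end{proof}

\begin{lemma}\label{gluing_lemma}
Let $t_\sigma\ge0$ be rational weights on the pieces with
$\sum t_\sigma\,\partial\sigma=c$. Then $C$ has an admissible surface $S$ of some degree
$n$, with no closed or disk components, such that
$-\chi^-(S)/2n\le\frac14\sum t_\sigma\,\area(\sigma)$.
\end{lemma}
\begin{proof}
Let $n$ be a common denominator of the weights, and take $nt_\sigma$ disjoint copies of
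each oriented polygon $\sigma$. Since $c$ involves no chords, each chord occurs as a side
equally often in its two directions. Glue these sides in oppositely directed pairs, in
any way. The result is a compact oriented surface $S$ with a map $S\to Y\to X$. Its
boundary consists of the remaining sides, maps into $\Gamma$, and represents $nc$. Thus
$S$ is admissible of degree $n$.

A component made of $T$ triangles and $R$ rectangles has $(3T+2R)/2$ interior edges, and
its boundary has as many vertices as edges. So its Euler characteristic is at least
$T+R-(3T+2R)/2=-T/2$. Summing over the components gives the inequality.

Finally, discard the closed components and the disks. This does not change the boundary
class: if a disk has boundary of degree $k$ over $\Gamma_i$, then $w_i^k=1$, so $k=0$.
\end{proof}

\subsection{Polyhedral norm}

We use two facts about a nonempty polyhedron $\{\theta:M\theta\le b\}$ with $M$ and $b$
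rational; see \cite[Chapters~7 and~8]{Schrijver}.

\begin{itemize}
\item[(LP1)] If a rational linear function $\theta\mapsto c\cdot\theta$ is bounded above
on the polyhedron, then it attains a maximum there, and the maximum equals $t\cdot b$ for
some rational vector $t\ge0$ with $tM=c$. This is the duality theorem.
\item[(LP2)] One can compute a finite set $\Theta$ of rational points of the polyhedron
such that every linear function bounded above on the polyhedron attains its maximum at a point of
$\Theta$. (Take a point in each minimal face.)
\end{itemize}

\begin{proof}[Proof of the Rationality Theorem]
Let $C$ be a rational chain in $B_1$. Trivial summands vanish in $B_1^H$, and are bounded
by annuli at no cost, so we omit them. After conjugating the other summands we have
$C=\sum c_iw_i$ as above.

By Lemma~\ref{cochain_lemma}, $\theta(c)$ is bounded above on $P$. By (LP1) there are
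$\theta\in P$ and rational $t_\sigma\ge0$ with $\sum t_\sigma\,\partial\sigma=c$ and
$\sum t_\sigma\,\area(\sigma)=\theta(c)$. Let $S$ be the surface given by
Lemma~\ref{gluing_lemma}. Lemmas~\ref{upper_lemma}, \ref{gluing_lemma}
and~\ref{cochain_lemma} give
$$\scl(C)\ \le\ \frac{-\chi^-(S)}{2n}\ \le\ \frac14\sum t_\sigma\,\area(\sigma)
\ =\ \frac{\theta(c)}4\ \le\ \scl(C).$$
So equality holds throughout. Hence $\scl(C)$ is rational and $S$ is extremal, which proves
(1) and (2).

The polyhedron $P$ depends on the words $w_i$ but not on the coefficients $c_i$. With
$\Theta\subset P$ as in (LP2), we have shown that
\begin{equation}\label{formula_eq}
\scl\Bigl(\sum c_iw_i\Bigr)=\frac14\max_{\theta\in\Theta}\sum c_i\,\theta(\Gamma_i)
\end{equation}
at all rational points of the rational subspace $\{(c_i):\sum c_iw_i\in B_1\}$ of
$\R^m$. Both sides are continuous, so the formula holds on the whole subspace. A finite
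dimensional rational subspace of $B_1^H$ has a basis of rational chains which together
involve only finitely many words $w_i$. So \eqref{formula_eq} proves (3) and (4).
\end{proof}

\begin{remark}
By (2) and Lemma~\ref{upper_lemma}, $\scl(C)$ is the minimum of $-\chi^-(S)/2n$ over all
admissible surfaces. So the theorem also holds if $\scl$ is defined by means of surfaces.
For a single element $g$ the extremal surface can be taken connected. Indeed, a component
$S_j$ of total boundary degree $n_j$ satisfies $-\chi^-(S_j)\ge2n_j\,\scl(g)$, and these
inequalities sum to an equality, so each component with $n_j>0$ is extremal.
\end{remark}

\section{Computing stable commutator length}\label{computing_section}

To find $\scl$ of one rational chain it is enough to maximize $\theta(c)/4$ over $P$. If
the words have total length $\ell$, this linear program has $O(\ell^2)$ variables and
$O(\ell^3)$ constraints. It can therefore be solved in polynomial time, like the one in
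\cite{Walker}.

\begin{example}
Let $w=aba^{-1}b^{-1}$. The circle $\Gamma$ has vertices $0,1,2,3$, edges $e_1:0\to1$
and $e_3:3\to2$ labeled $a$, and edges $e_2:1\to2$ and $e_4:0\to3$ labeled $b$. Thus
$c=e_1+e_2-e_3-e_4$. The two rectangles have boundaries
$$e_1+[1,2]-e_3-[0,3]\qquad\text{and}\qquad e_2+[2,3]-e_4-[1,0].$$
These sum to $c+[0,1]+[1,2]+[2,3]+[3,0]$, and two triangles cancel the chords. Hence
$\scl(w)\le2/4$. For the other bound, put $\theta[x,y]=-1$ whenever $x<y$, put
$\theta(e_2)=2$, and let $\theta$ vanish on $e_1,e_3,e_4$. Then $\theta\in P$ and
$\theta(c)=2$. We recover the known value $\scl(w)=1/2$.
\end{example}

\begin{remark}
Let $C$ be rational with $\scl(C)>0$, and let $\theta\in P$ be optimal. Let
$\phi(g)=d(o,og)$ for the action built in Lemma~\ref{cochain_lemma}. The homogenization
$\bar\phi(g)=\lim\phi(g^n)/n$ satisfies $\bar\phi(w_i)=\theta(\Gamma_i)$. Homogenizing
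at most doubles the defect $D$ \cite[Corollary~2.59]{Calegari_scl}, so $D(\bar\phi)\le2$ and
$$\frac{\bar\phi(C)}{2D(\bar\phi)}\ge\frac{\theta(c)}4=\scl(C).$$
Bavard duality \cite{Bavard}, \cite[Theorem~2.79]{Calegari_scl} says that $\scl(C)$ is the
supremum of this ratio over homogeneous quasimorphisms, so $\bar\phi$ is extremal.
Extremal quasimorphisms were known to exist abstractly, and had been constructed
in special cases; see \cite{Calegari_Walker} and \cite[\S~2.2]{Chen_Heuer}. The one
obtained here is determined by the finite vector $\theta$ through the recursion of
Lemma~\ref{extension_lemma}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bavard}
C. Bavard, \emph{Longueur stable des commutateurs},
Enseign. Math. (2) \textbf{37} (1991), 109--150.

\bibitem{BenSimon_Hartnick}
G. Ben Simon and T. Hartnick, \emph{Quasi-total orders and translation numbers},
arXiv:1106.6307.

\bibitem{BCF}
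N. Brady, M. Clay and M. Forester, \emph{Turn graphs and extremal surfaces in free groups},
Topology and geometry in dimension three, Contemp. Math. \textbf{560},
Amer. Math. Soc., 2011; arXiv:1104.5221.

\bibitem{Calegari_rational}
D. Calegari, \emph{Stable commutator length is rational in free groups},
J. Amer. Math. Soc. \textbf{22} (2009), 941--961.

\bibitem{Calegari_scl}
D. Calegari, \emph{scl}, MSJ Memoirs \textbf{20}, Mathematical Society of Japan, 2009.

\bibitem{Calegari_Walker}
D. Calegari and A. Walker, \emph{Isometric endomorphisms of free groups},
New York J. Math. \textbf{17} (2011), 713--743.

\bibitem{Chen}
L. Chen, \emph{Scl in free products}, Algebr. Geom. Topol. \textbf{18} (2018);
arXiv:1611.07463.

\bibitem{Chen_Heuer}
L. Chen and N. Heuer, \emph{Spectral gap of scl in graphs of groups and $3$-manifolds},
arXiv:1910.14146.

\bibitem{Culler}
M. Culler, \emph{Using surfaces to solve equations in free groups},
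Topology \textbf{20} (1981), 133--145.

\bibitem{McShane}
E. J. McShane, \emph{Extension of range of functions},
Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{Schrijver}
A. Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem{Stallings}
J. Stallings, \emph{Topology of finite graphs},
Invent. Math. \textbf{71} (1983), 551--565.

\bibitem{Urysohn}
P. Urysohn, \emph{Sur un espace m\'etrique universel},
Bull. Sci. Math. \textbf{51} (1927), 43--64 and 74--90.

\bibitem{Walker}
A. Walker, \emph{Stable commutator length in free products of cyclic groups},
Exp. Math. \textbf{22} (2013); arXiv:1304.6312.

\end{thebibliography}

\end{document}
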